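\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand\AAA{\mathbb A}
\newcommand\BB{\mathbb B}
\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\sE{\mathcal E}
\newcommand\sF{\mathcal F}
\newcommand\sM{\mathcal M}
\newcommand\sO{\mathcal O}
\newcommand\sV{\mathcal V}
\newcommand{\Hom}{\operatorname{Hom}}
\numberwithin{equation}{section}

\title[Surfaces with $k$-divisible canonical class and $K^2=2k^2$]
{The moduli spaces of surfaces of general type with $k$-divisible canonical class, $K^2=2k^2$ and $\chi=k(k+1)/2+2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Catanese, Liu and Pignatelli proved that the moduli space of even surfaces with $K^2=8$, $p_g=4$ and $q=0$ has two irreducible components. It is the first of the moduli spaces $M_k$, $k\geq2$, of minimal surfaces of general type with $K^2=2k^2$, $\chi=k(k+1)/2+2$ and canonical class divisible by $k$.

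We determine $M_k$ for every $k$, with no assumption on the irregularity or on linear systems. It is irreducible unless $k=2,4,6,10$. In these four cases it has exactly two irreducible components, which meet for $k=2,4$ and are disjoint for $k=6,10$. We also find all the larger values that $\chi$ can take.
\end{abstract}
\maketitle

\section{Introduction}

The divisibility of the canonical class of a surface is a deformation invariant, and it has long been used to separate connected components of moduli spaces \cite{Ca1}. It also helps in classification, since the graded ring of a root of the canonical class is often simpler than the canonical ring.

If the canonical class of a surface of general type is divisible by an even number $k$, then the intersection form is even, so $K^2\geq 2k^2$. For $k=2$ and $K^2=8$ the largest geometric genus is $6$, and these surfaces are among those of Horikawa \cite{Ho}. The next case is $p_g=4$, $q=0$. Oliverio \cite{O} showed that, when $|K|$ is free, the canonical model is a complete intersection $X_{6,6}\subset\PP(1,1,2,3,3)$. Catanese, Liu and Pignatelli \cite{CLP} then proved that the whole moduli space has two irreducible components of dimension $35$, whose intersection is irreducible of dimension $34$.

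We extend their theorem to every divisibility, even or odd. Put
\[
\chi_k=\binom{k+1}{2}+2 .
\]
Let $M_k$ be the moduli space of minimal surfaces of general type with $K^2=2k^2$, $\chi=\chi_k$ and canonical class divisible by $k$ in integral cohomology. It is a union of connected components of the Gieseker moduli space. The space studied in \cite{CLP} is the part of $M_2$ where $q=0$.

\begin{theorem}\label{main}
Let $k\geq2$. All surfaces in $M_k$ are simply connected. The complete intersections $X_{6,2k+2}\subset\PP(1,1,2,3,k+1)$ are dense in an irreducible component $M_k^\sF$ of $M_k$. Its dimension is $35,48,65,87$ for $k=2,3,4,5$, and $2k^2+5k+11$ for $k\geq6$.

If $k\notin\{2,4,6,10\}$, then $M_k=M_k^\sF$. Otherwise $M_k$ has exactly one more irreducible component $M_k'$, as follows.
\[
\begin{array}{c|l|c|l}
k&\text{general member of }M_k'&\dim M_k'&M_k^\sF\cap M_k'\\ \hline
2&X_{15}\subset\PP(1,2,3,5)&35&\text{irreducible of dimension }34\\
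4&X_{21}\subset\PP(1,2,3,7)&66&\text{irreducible of dimension }64\\
6&X_{20,24}\subset\PP(1,1,8,10,12)&108&\text{empty}\\
10&X_{42}\subset\PP(1,1,6,14)&249&\text{empty}
\end{array}
\]
\end{theorem}

For $k=2$ we only check that $q=0$ and quote \cite{CLP}; the new cases are all those with $k\geq3$. The proof also determines the geography above $\chi_k$.

\begin{theorem}\label{gap}
Let $k\geq2$. The values $\chi>\chi_k$ taken by minimal surfaces of general type with $K^2=2k^2$ and canonical class divisible by $k$ are exactly
\[
\binom{k+2}{2}+1,\qquad \frac{(k+1)^2}{2}+1\ \ (k\text{ odd}),\qquad 14\ \ (k=4),\qquad 25\ \ (k=6).
\]
\end{theorem}

The general canonical model in each $M_k'$ has a node, as do the weighted hypersurfaces used in \cite{Ca2} to produce nonreduced moduli spaces. For even $k\geq4$ our invariants lie in the range $K^2\leq4\chi-16$, where Konno \cite{K1,K2} studied even surfaces with birational canonical map. Here the canonical map is unrestricted.

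Write $K=kL$. For $k=2$, Riemann--Roch gives $h^0(L)\geq2$ at once. For $k\geq3$ it does not even show that $L$ is effective, and this is the main new difficulty. We first treat surfaces with an involution with ruled quotient, and then surfaces with certain pencils of $L$-degree one. The Weierstrass semigroups of these pencils account for the exceptions $k=6,10$. We then obtain $h^0(L)\geq2$ by applying Castelnuovo's bound to the systems $|jL|$, in the spirit of Konno's study of half-canonical maps.

After that we follow \cite{CLP} in using Reid's hyperplane section method \cite{R1}. Only for $k=4$ does a ring of codimension four appear. We control its extensions and deformations by a short local cohomology computation, based on an idea of Schlessinger \cite{S}. The two components are joined by means of the $MV$ format of \cite{CLP}, with new weights.

\section{Preliminaries}

\subsection{Notation}
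We work over $\CC$. Linear and numerical equivalence are written $\sim$ and $\equiv$, and ruled means birationally ruled. Divisibility of $K$ in integral cohomology is the same as divisibility in the Picard group, since $\operatorname{Pic}^0$ is divisible.

Throughout, $k\geq2$ and $S$ is a minimal surface of general type with
\[
K_S\sim kL,\qquad L^2=2,\qquad \chi:=\chi(\sO_S)\geq\chi_k .
\]
The line bundle $L$ descends to an ample line bundle on the canonical model $X$. We put $R=R(X,L)=\bigoplus_jH^0(jL)$ and $h_j=h^0(jL)$. We have $\chi(jL)=\chi+j(j-k)$, and $H^1(jL)=0$ for $j<0$ and for $j>k$.

Let $e_j=\binom{j+1}2+1$ for $j\geq0$, and $e_j=0$ for $j<0$. Serre duality gives
\begin{equation}\label{RR}
h_j+h_{k-j}\geq\chi_k+j(j-k)=e_j+e_{k-j}\qquad(0\leq j\leq k).
\end{equation}

We use the hyperplane section principle freely: generators and relations lift, with the same degrees, from the quotient of a graded ring by a regular sequence \cite{R1}.

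\subsection{Curves and surfaces of small degree}
By Castelnuovo's bound \cite[Ch.~III]{ACGH}, an irreducible nondegenerate curve of degree $d$ in $\PP^r$, $r\geq2$, has geometric genus at most
\[
\pi(d,r)=\sum_{i\geq1}\max\{0,\,d-1-i(r-1)\}.
\]
An integral curve is called hyperelliptic if it has a morphism of degree two onto $\PP^1$. We need Clifford's theorem in the following form \cite[Appendix]{EKS}. If $C$ is an integral Gorenstein curve which is not hyperelliptic, and $N\neq\sO_C,\omega_C$ is a line bundle with $h^0(N),h^1(N)>0$, then $h^0(N)<\frac12\deg N+1$.

The next lemma is well known (cf.\ \cite{Be,R2,X1}).

\begin{lemma}\label{small}
Let $\Sigma\subset\PP^{h-1}$ be an irreducible nondegenerate surface of degree $d$, and let $\Sigma'$ be its minimal resolution.
\begin{enumerate}
\item[(i)] If $d<2h-4$, then $\Sigma$ is ruled.
\item[(ii)] If $d<\frac43(h-3)$ and $h\geq11$, then $\Sigma'$ is a $\PP^1$-bundle whose fibres map to lines.
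\end{enumerate}
\end{lemma}
\begin{proof}
Let $H\subset\Sigma'$ be a general hyperplane section, of genus $g$. In both cases $\sO_H(H)$ is nonspecial by Clifford's theorem, so $g\leq d-h+2$. Hence $K_{\Sigma'}H<0$, which proves (i).

In case (ii) we get $g<d/4-1$, so
\[
(K_{\Sigma'}+H)^2=K_{\Sigma'}^2+4g-4-d<K_{\Sigma'}^2-8 .
\]
If $\Sigma'=\PP^2$, this forces $H=-K_{\Sigma'}$ and $h\leq10$. So $K_{\Sigma'}^2\leq8$ and $K_{\Sigma'}+H$ is not nef. Since $H$ is positive on all $(-1)$-curves, the cone theorem gives the claim.
\end{proof}

\section{The families of surfaces}

Consider the following weighted complete intersections.
\[
\begin{array}{l|c|c|c}
X&k&L&\chi\\ \hline
X_{6,2k+2}\subset\PP(1,1,2,3,k+1)&\text{any}&\sO(1)&\chi_k\\
X_{21}\subset\PP(1,2,3,7)&4&\sO(2)&\chi_4=12\\
X_{20,24}\subset\PP(1,1,8,10,12)&6&\sO(2)&\chi_6=23\\
X_{42}\subset\PP(1,1,6,14)&10&\sO(2)&\chi_{10}=57\\ \hline
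X_{2k+6}\subset\PP(1,1,1,k+3)&\text{any}&\sO(1)&\binom{k+2}2+1\\
X_{4,2k+4}\subset\PP(1,1,2,2,k+2)&\text{odd}&\sO(1)&(k+1)^2/2+1\\
X_{24}\subset\PP(1,1,6,8)&4&\sO(2)&14\\
X_{30}\subset\PP(1,1,6,10)&6&\sO(2)&25
\end{array}
\]

\begin{proposition}\label{families}
The general surface in each row is a canonical model with $L$ Cartier, $K\sim kL$, $L^2=2$ and the indicated $\chi$.

The first four rows give irreducible closed subsets $M_k^\sF$, $M_4'$, $M_6'$, $M_{10}'$ of the moduli spaces, of the dimensions stated in Theorem \ref{main}. Each consists of simply connected surfaces, and contains every canonical model which is a complete intersection of the corresponding type.
\end{proposition}
\begin{proof}
The general member of a row with $L=\sO(1)$ is smooth and misses the singular locus of the ambient space. In the first row, such a member is the double cover of a del Pezzo surface of degree one branched on a smooth curve in $|-(2k+2)K|$. In the other two rows, use Bertini's theorem.

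The general member of a row with $L=\sO(2)$ meets the singular locus of the ambient space in one point, with stabilizer $\mu_2$, and is smooth elsewhere. It is quasismooth at that point, which is therefore a node. For $X_{21}$ quasismoothness is due to the monomial $x^{10}\xi$, where $\xi,x$ have weights $1,2$. In the other rows, the two variables of weight one cut the affine cone in a monomial curve, which is smooth off the origin. The invariants follow by adjunction.

In each row the complete intersections form a flat family over an irreducible base, and having at most rational double points is an open condition. We take the closure of the image of this open set in the moduli space. Its general member is simply connected \cite[3.2.4]{D}, hence so are all its members.

Let $T$ be the graded ring of a general member, with generators of weights $w_i$ and equations of weights $d_i$. The ideals move in a family of dimension $\sum\dim T_{d_i}$. Since $\operatorname{Aut}X$ is finite, their orbits under coordinate changes have dimension $\sum\dim T_{w_i}-1$. A surface corresponds to finitely many orbits, because $K_X$ has finitely many roots in the class group. So the number of moduli is
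\[
\sum\dim T_{d_i}-\sum\dim T_{w_i}+1 .
\]
In the first row $\dim T_j=e_j+e_{j-k-1}$, and we obtain $(k+1)(2k+3)+8+e_{5-k}-e_{2-k}$. In the next three we obtain $80-15+1$, $158-51+1$ and $288-40+1$.
\end{proof}

\section{Involutions}

\begin{proposition}\label{inv}
Suppose that $S$ has an involution $\iota$ with ruled quotient.
\begin{enumerate}
\item[(i)] We have $h^0(L)\geq2$.
\item[(ii)] Suppose that $\iota$ acts nontrivially on an integral curve $C\in|L|$ of $X$, with quotient $\PP^1$. Then either $\chi=\binom{k+2}2+1$, or $k$ is odd and $\chi=(k+1)^2/2+1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $p\colon X\to Y=X/\iota$ be the quotient, and put $\chi_Y=\chi(\sO_Y)\leq1$. The fixed locus on $S$ consists of $\nu$ isolated points and a smooth curve $\Phi=\sum\Phi_i$. Define $\kappa$ by $L\Phi=2k+\kappa$.

Let $N$ be a linearized line bundle, with signs $\epsilon_P$ at the isolated fixed points and $\epsilon_i$ along $\Phi_i$. Let $\chi(N)^+$ be the Euler characteristic of its invariant cohomology. The holomorphic Lefschetz formula \cite{AS} reads
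\begin{equation}\label{lef}
2\chi(N)^+=\chi(N)+\frac14\sum_P\epsilon_P+\frac14\sum_i\epsilon_i(2N-K_S)\Phi_i .
\end{equation}
For $N=\sO_S$, together with $\chi\geq\chi_k$, it gives
\begin{equation}\label{chiinv}
\chi=2\chi_Y+\frac{k^2}2+\frac{k\kappa-\nu}4,\qquad k(\kappa-2)\geq\nu+8(1-\chi_Y).
\end{equation}

\smallskip\noindent{\bf Step 1.} \emph{The class $-K_Y$ is pseudoeffective.}
Let $Y'$ be the minimal resolution of $Y$, and let $H$ be the pull back to $Y'$ of the norm of $L$. Then $H$ is nef and positive on all $(-1)$-curves. Since $\iota^*L\equiv L$, we have $H^2=4$ and $K_{Y'}H=-\kappa$. Thus $\kappa$ is even, and
\[
0\leq h^0(K_{Y'}+H)=\chi_Y+2-\kappa/2 .
\]
By \eqref{chiinv} it follows that
\begin{equation}\label{two}
\chi_Y=1,\ \kappa\geq2,\qquad\text{or}\qquad\chi_Y=0,\ \kappa=4 .
\end{equation}
If $Y'$ is $\PP^2$ or a $\PP^1$-bundle, necessarily over a curve of genus at most one, then $-K_{Y'}$ is pseudoeffective. Otherwise $K_{Y'}+H$ is nef by the cone theorem, so $K_{Y'}^2\geq2\kappa-4$. This excludes $\chi_Y=0$, and Riemann--Roch gives $h^0(-K_{Y'})>0$. Now push forward to $Y$.

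\smallskip\noindent{\bf Step 2.} \emph{The bundle $L$ can be linearized.}
Let $\bar\Phi=K_X-p^*K_Y$ be the image of $\Phi$ in $X$. By Step 1, $\bar\Phi-kL$ is pseudoeffective. So the positive part $\Pi$ of the Zariski decomposition of $\bar\Phi$ satisfies $\Pi^2\geq2k^2$, and $L\Pi\geq2k$ by the index theorem. Let $\Phi_0$ be the support of $\Pi$. Since $0\leq\Pi\leq\bar\Phi$, we have $L\Phi_0\geq2k$.

As $\Pi$ is nef and big, the preimage of $\Phi_0$ in every connected finite \'etale cover of $X$ is connected. The torsion bundle $\iota^*L-L$ is trivial on $\Phi_0$, so the cyclic cover that it defines splits over $\Phi_0$. Hence $\iota^*L\sim L$. We linearize $L$ with sign $+1$ along $\Phi_0$.

\smallskip\noindent{\bf Step 3.} \emph{Proof of (i).}
The natural linearization of $K_S$ has sign $-1$ on $\Phi$ and $+1$ at the isolated points. Looking at $\Phi_0$, we see that it is opposite to that of $kL$. So the signs of $L$ satisfy $\epsilon_i^k=1$ and $\epsilon_P^k=-1$.

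Let $\rho=\sum_{\epsilon_i=-1}L\Phi_i$. Then $\nu=0$ for even $k$, and $\rho=0$ for odd $k$. Formula \eqref{lef} becomes
\begin{equation}\label{pm}
4\chi(\pm L)^+=4\chi_Y+2\pm\kappa-\nu+(k\mp2)\rho .
\end{equation}
An invariant section of $K_X-L$ vanishes on $\Phi_0$. Since $L(K_X-L)<2k$, it is zero. By duality $H^2(L)^+=0$, so $h^0(L)\geq\chi(L)^+$. Moreover $\chi(-L)^+\geq0$ by vanishing.

If $\nu=0$, then \eqref{two} and \eqref{pm} give $4\chi(L)^+\geq6$. If $\nu>0$, then $\rho=0$, and $\kappa\geq4$ by \eqref{chiinv}; hence $\chi(L)^+=\chi(-L)^++\kappa/2\geq2$. In both cases $h^0(L)\geq2$.

\smallskip\noindent{\bf Step 4.} \emph{Proof of (ii).}
The equation of $C$ is an eigenvector of $\iota$, and it vanishes on no component of $\bar\Phi$. So it is invariant and $\rho=0$. Therefore $1=\chi(\sO_C)^+=\chi_Y-\chi(-L)^+$. This forces $\chi_Y=1$ and $\chi(-L)^+=0$, that is, $\kappa+\nu=6$.

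By \eqref{chiinv}, $(\kappa,\nu)$ is $(6,0)$ or $(4,2)$, and in the latter case $k$ is odd. The values of $\chi$ follow from \eqref{chiinv}.
\end{proof}

\section{Pencils of degree one}

Suppose that $S$ has a pencil, possibly irrational, whose general member $F$ is irreducible with $LF=1$. The index theorem gives $F^2=0$. So the pencil is a fibration $f\colon S\to B$, the number $k=2m$ is even, and $F$ has genus $g=m+1$.

Let $X'$ be obtained from $S$ by contracting the vertical $(-2)$-curves. All fibres of $X'\to B$ are integral, since they have $L$-degree one.

We call $S$ \emph{conical} if it has such a fibration with a section $\Gamma$ which is a $(-2)$-curve and satisfies $L\equiv\Gamma+2F$. In this case $B=\PP^1$.

\begin{lemma}\label{degone}
Let $f$ be a fibration with $LF=1$.
\begin{enumerate}
\item[(i)] If there is a horizontal $(-2)$-curve $\Gamma$, then $S$ is conical.
\item[(ii)] If $N\equiv L$ and $N|_F\sim P$ for a point $P$ of the general fibre, then $S$ is conical, with a section $\Gamma$ passing through $P$.
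\end{enumerate}
\end{lemma}
\begin{proof}
(i) The class $L-2F-\Gamma$ is orthogonal to $L$ and has square $4\Gamma F-4\geq0$. So it is numerically trivial and $\Gamma F=1$.

(ii) On $X'$, the zero divisor $\Gamma$ of $f^*f_*N\to N$ is Cartier and contains no fibre. Hence it is a section lying in the smooth locus, and $L-\Gamma$ is numerically a multiple of $F$. Let $b$ be the genus of $B$. Adjunction and $(L-\Gamma)^2=0$ give $b=(m+1)L\Gamma$.

Suppose that $L\Gamma>0$. The slope inequality \cite{X2} gives
\[
0\geq8m^2-8m(b-1)=K_{S/B}^2\geq(4-4/g)\bigl(\chi-m(b-1)\bigr)\geq0 .
\]
Then $\chi=m^2<\chi_k$, a contradiction. So $L\Gamma=0$, and (i) applies.
\end{proof}

\begin{proposition}\label{conical}
If $S$ is conical, then one of the following holds:
\begin{enumerate}
\item[(i)] $\chi=\binom{k+2}2+1$, or $(k,\chi)$ is $(4,14)$ or $(6,25)$;
\item[(ii)] $k=6$, $\chi=\chi_6$ and $X=X_{20,24}\subset\PP(1,1,8,10,12)$;
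\item[(iii)] $k=10$, $\chi=\chi_{10}$ and $X=X_{42}\subset\PP(1,1,6,14)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $L\equiv\Gamma+2F$, the curve $\Gamma$ meets no other $(-2)$-curve. We work on $X'$. Let $W=\{0<n_1<n_2<\cdots\}$ be the Weierstrass semigroup of the general fibre at $P=\Gamma\cap F$, and put $\varepsilon=\sum_{i=1}^{g-1}(n_i-2i)$. The sum of the gaps of $W$ is $g^2-\varepsilon$.

\smallskip\noindent{\bf Step 1.} \emph{A formula for $\chi$.}
Let $\sE_s=f_*\sO(s\Gamma)$. The sheaf $\sE_s/\sE_{s-1}\subset\sO_\Gamma(s\Gamma)$ is zero for $s\notin W$. For $s\in W$ it is $\sO_{\PP^1}(-2s-\delta_s)$ with $\delta_s\geq0$. Since the fibres are integral, $\delta_s=0$ for $s\geq2g$. Put $\delta=\sum\delta_s$. For large $j$,
\[
\chi+j(j-k)=\chi(\sE_j(2j))=\sum_{s\in W,\ s\leq j}(2j-2s+1)-\delta .
\]
Since $\chi_k=2g^2-3g+3$, this says that
\begin{equation}\label{weight}
\chi-\chi_k=2(g-1-\varepsilon)-\delta .
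\end{equation}
In particular $\varepsilon\leq g-1$.

\smallskip\noindent{\bf Step 2.} \emph{The semigroup.}
Assume $2\notin W$. Clifford's theorem gives $n_i\geq2i+1$ for $1\leq i\leq g-2$, and $n_{g-1}$ is $2g-2$ or $2g-1$.

If $n_{g-1}=2g-1$, then $n_i=2i+1$ for all $1\leq i<g$. So $k$ is a gap and $k+1$ is not, which means that $K_F\sim(k-1)P+P'$ with $P'\neq P$. Apply Lemma \ref{degone}(ii) to $N=K_S-(k-1)(\Gamma+2F)$. We obtain a second section numerically equivalent to $\Gamma$, which contradicts $\Gamma^2<0$.

Hence $n_{g-1}=2g-2$, so $K_F\sim kP$ and $2g-1$ is a gap. For $1\leq i\leq g-2$ we have $n_i=2i+1$, with at most one exception, where $n_i=2i+2$. If $g\leq4$, this leaves $\langle3,4\rangle$, $\langle3,5\rangle$ and $\langle4,5,6\rangle$.

If $g\geq5$, then $W$ contains neither $\langle3,5\rangle$ nor $\langle4,5,7\rangle$, as these have genus four. So $(n_1,n_2,n_3)=(3,6,7)$. Then $9\in W$ excludes $g=5$, and $W=\langle3,7\rangle$. The possibilities are therefore
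\[
\begin{array}{c|ccccc}
W&\langle2,2g+1\rangle&\langle3,4\rangle&\langle3,5\rangle&\langle4,5,6\rangle&\langle3,7\rangle\\ \hline
k&2g-2&4&6&6&10\\
2(g-1-\varepsilon)&k&2&2&0&0
\end{array}
\]

\smallskip\noindent{\bf Step 3.} \emph{We have $\delta=0$.}
In the last two cases this follows from \eqref{weight}. In the others it suffices, by base change, to show that the semigroup $W_b$ of every fibre equals $W$. Each $W_b$ has genus $g$, and its $i$-th element is at most $n_i$ by semicontinuity. This settles the first case. In the second and third it is enough to prove that $3\in W_b$.

Since $K_F\sim kP$ and the fibres are integral, over a neighbourhood of $b$ there is a relative differential $\omega$ with divisor $k\Gamma$. Choose a formal fibre coordinate $u$ along $\Gamma$ with $\omega=u^k\,du$. Let $1,\varphi$ be a local basis of $\sE_3$, and write
\[
\varphi=\alpha u^{-3}+\beta u^{-2}+\gamma u^{-1}+\cdots,
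\]
where the coefficients are functions on the base and $\alpha\neq0$. The residue theorem for $\varphi^m\omega$ gives $\beta=0$ if $m=2$, and $\beta^2+\alpha\gamma=0$ if $m=3$.

So $\alpha(b)=0$ would imply $\beta(b)=0$. The fibre over $b$ would then carry a nonconstant function with at most one simple pole, which is impossible. Hence $3\in W_b$. By \eqref{weight}, the first three semigroups give (i).

\smallskip\noindent{\bf Step 4.} \emph{The equations.}
As $\delta=0$, the filtration splits and $\sE_j=\bigoplus_{s\in W,\,s\leq j}\sO(-2s)$. The graded ring of the ample Weil divisor on $X$ given by a fibre is
\[
T=\bigoplus_nH^0(X',nF+\lfloor n/2\rfloor\Gamma)=\bigoplus_nH^0(\PP^1,\sE_{\lfloor n/2\rfloor}(n)).
\]
It is free over the coordinate ring $\CC[t_0,t_1]$ of the base, with one basis element of weight $2s$ for each $s\in W$. Restriction to $\Gamma$ identifies $T/(t_0,t_1)$ with the semigroup ring $\CC[W]$, with doubled weights. For $\langle4,5,6\rangle$ this ring is a complete intersection with relations of weights $20$ and $24$. For $\langle3,7\rangle$ it is a hypersurface of weight $42$. Lifting the relations gives (ii) and (iii).
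\end{proof}

\section{Existence of the pencil $|L|$}

\begin{proposition}\label{pencil}
If $S$ is not conical, then $h^0(L)\geq2$ and the general member of $|L|$ on $X$ is integral.
\end{proposition}

For $k=2$ the inequality is \eqref{RR}. Until it is proved, we assume for a contradiction that $k\geq3$, that $S$ is not conical, and that $h_1\leq1$. Birational involutions of $S$ are biregular, so Proposition \ref{inv} and Lemma \ref{degone} give two facts.
\begin{enumerate}
\item[(A)] There is no rational map of degree two from $S$ onto a ruled surface.
\item[(B)] If a pencil has $LF=1$, then $h^0(F,L)=0$, and every horizontal curve has positive $L$-degree.
\end{enumerate}
Let $\phi_j$ be the map given by $|jL|=|D|+Z$, where $Z$ is the fixed part.

\begin{lemma}\label{maps}
Let $j\geq2$ and $h_j\geq e_j$.
\begin{enumerate}
\item[(i)] The map $\phi_j$ is generically finite, unless $j=2$, $h_2=4$ and $D\equiv3F$ for a pencil with $LF=1$.
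\item[(ii)] If $j\geq3$, then $\phi_j$ has degree $1$ or $3$.
\item[(iii)] The map $\phi_j$ is birational in each of the following cases: $j\geq4$; $j=2$ and $h_2\geq5$; $j=3$, $h_3\geq8$ and $k\in\{4,5,7\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $D\equiv aF$ for a pencil. Then $a\geq h_j-1\geq j(j+1)/2$ and $aLF+LZ=2j$. So $LF=1$ and $ZF=j$, and (B) gives $LZ\geq1$. Thus $j(j+1)/2\leq a\leq2j-1$, which forces $j=2$, $a=3$ and $h_2=4$.

(ii) Let $n$ be the degree of $\phi_j$ and $d$ the degree of its image $\Sigma$. Then
\[
nd\leq D^2\leq2j^2,\qquad d\geq h_j-2\geq(j^2+j-2)/2 .
\]
For $j\geq3$ this gives $n\leq3$. If $n=2$, then $d\leq j^2<2h_j-4$, contrary to Lemma \ref{small} and (A).

(iii) If $j=2$ and $h_2\geq5$, then $n\leq2$, and $n=2$ is excluded in the same way. It remains to exclude $n=3$ in the other two cases.

Let $j=3$ and $h_3\geq8$. Then $|3L|$ is free and $\Sigma\subset\PP^7$ has degree $6$, so it is a rational normal scroll or a cone. Its lines give a pencil with $3LF=3$ and $h^0(F,3L)\geq2$. Hence $k$ is even, so $k=4$. Riemann--Roch on the genus three curve $F$ gives $h^0(F,L)>0$, contrary to (B).

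Let $j\geq4$. Then $d\leq\lfloor2j^2/3\rfloor<\frac43(h_j-3)$, so Lemma \ref{small}(ii) applies. Let $F$ be the strict transform on $S$ of a general line $\ell$ of the ruling. On $\Sigma'$ the class $H-\frac d2\ell$ has square zero and is positive on $\ell$, so it is pseudoeffective. Hence $D-\frac d2F$ is pseudoeffective, and $d\,LF\leq4j$. Since $d>2j$, we get $LF=1$.

Now $DF=3$ and $ZF=j-3>0$, so $LD\leq2j-1$ by (B). The classes $F$ and $L-F$ span a hyperbolic plane. The index theorem gives
\[
3d\leq D^2\leq2(DF)\bigl(D(L-F)\bigr)\leq6(2j-4).
\]
This contradicts $d\geq(j^2+j-2)/2$.
\end{proof}

\begin{lemma}\label{bounds}
We have $h_j<e_j$ if $j\geq4$ and $k\geq2j$. We have $h_j\leq e_j$ in each of the following cases: $j\geq4$ and $k\geq2j-2$; $j=2$; $j=3$ and $k\in\{4,5,7\}$.
\end{lemma}
\begin{proof}
If one of these bounds fails, then $\phi_j$ is birational onto a surface of degree $d\leq2j^2$. The geometric genus $g$ of a general hyperplane section satisfies
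\begin{equation}\label{genus}
2g-2\geq K_SD+d\geq(1+k/j)\,d .
\end{equation}
The convex function $t\mapsto\pi(t,h_j-2)-1-(1+k/j)t/2$ is thus negative at $0$ and nonnegative at $d$. So it is nonnegative at $2j^2$:
\[
j(j+k)+1\leq\pi(2j^2,h_j-2).
\]
But $\pi(2j^2,e_j-2)=3j^2-3j+9$ for $j\geq4$, and $\pi(2j^2,e_j-1)=3j^2-3j+3$ for $j\geq2$. In each case we have a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pencil}]
Lemma \ref{bounds} contradicts \eqref{RR} for $k\geq8$, with $j=\lfloor k/2\rfloor$, and for $k=3,4$, with $j=1$. For the remaining values of $k$ the two statements together give
\[
h_j=e_j,\quad h_{j+1}\geq e_{j+1},\qquad\text{where }(k,j)=(5,2),\ (6,2),\ (7,3).
\]

Suppose first that $\phi_j$ is not generically finite. Then $k=6$ and $2L\equiv3F+Z$, with $LF=LZ=1$. By (B), on $X$ the fibre $F$ is Cartier and $Z$ is an integral Cartier curve. As $F$ has genus four, $h^0(F,3L)\leq2$. Since $h_3\geq7$, the divisor $3L-F_1-F_2$ is effective for two general fibres $F_1,F_2$. Its intersection with $Z$ is $-1$, so $3L-F_1-F_2-Z$ is effective too. This divisor restricts to $L$ on a general fibre, contrary to (B).

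So $\phi_j$ is generically finite. We claim that $LZ=0$. Otherwise the index theorem gives $D^2\leq4$ for $j=2$, and $D^2\leq12$ for $j=3$. Then $\phi_j$ has degree at most two, and degree two is excluded by Lemma \ref{small} and (A). In degree one, Castelnuovo's bound gives $g<d$, contrary to \eqref{genus}. This proves the claim.

A general $C\in|D|$ is irreducible, and its geometric genus satisfies $2g-2>K_SD=2jk$. Since $Z$ consists of $(-2)$-curves,
\[
h^0((j+1)L-C)=h^0(L+Z)=h_1\leq1 .
\]
Hence $|(j+1)L|$ cuts on $C$ a series of degree $12$ and dimension at least $5$ if $j=2$. If $j=3$, it cuts a series of degree $24$ and dimension at least $9$.

In the first case $g\geq12>\pi(12,5)=10$, and in the second $g\geq23>\pi(24,9)=22$. So $\phi_{j+1}|_C$ is not birational. Its degree is exactly two, because $12<3\cdot5$ and $24<3\cdot9$.

Take a general point $P\in S$ and a general $C\in|D|$ through it. A point in the fibre of $\phi_{j+1}$ through $P$ lies on $C$ if and only if it has the same image as $P$ under $\phi_j$. Thus $(\phi_j,\phi_{j+1})$ has degree two onto its image, and the degree of $\phi_{j+1}$ is even. This contradicts Lemma \ref{maps}(ii), and proves that $h_1\geq2$.

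Finally, if the general member of $|L|$ on $X$ were not integral, it would have a component $F$ moving in a pencil with $LF=1$. Then $h^0(F,L)>0$, and $S$ would be conical by Lemma \ref{degone}.
\end{proof}

\section{The hyperplane section}

In this section $S$ is not conical. Choose a general pencil in $|L|$ on $X$. All but finitely many of its members $C$ are integral, smooth outside the base locus, and of geometric genus at least two. We consider only these members. They satisfy $\omega_C=(k+1)L|_C$ and have arithmetic genus $k+2$.

\begin{proposition}\label{ACM}
Either $\chi$ takes one of the two values in Proposition \ref{inv}(ii), or $\chi=\chi_k$. In the latter case some $C$ is not hyperelliptic, $H^1(jL)=0$ for all $j$, and $R$ is Gorenstein with Hilbert series
\begin{equation}\label{hilb}
\frac{(1+t^3)(1+t^{k+1})}{(1-t)^2(1-t^2)} .
\end{equation}
\end{proposition}
\begin{proof}
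If all the curves $C$ are hyperelliptic, their involutions define an involution of $S$ with ruled quotient, and Proposition \ref{inv}(ii) applies. Both values there exceed $\chi_k$.

If some $C$ is not hyperelliptic, Clifford's theorem gives $h^0(C,jL)\leq j$ for $1\leq j\leq k$. Therefore
\[
\chi+k+1=h_{k+1}\leq\sum_{j=0}^{k+1}h^0(C,jL)\leq1+\binom{k+1}2+(k+2)=\chi_k+k+1 .
\]
So equality holds throughout. In particular the restriction maps to $C$ are onto for $j\leq k+1$, and $H^1((j-1)L)$ injects into $H^1(jL)$ for these $j$. Since $H^1((k+1)L)=0$, all the groups $H^1(jL)$ vanish. Hence $R$ is Cohen--Macaulay, with canonical module $R(k)$. Its Hilbert series follows from the values of $h^0(C,jL)$.
\end{proof}

\begin{proposition}\label{rings}
Let $\chi=\chi_k$ and $k\geq3$.
\begin{enumerate}
\item[(i)] If $|2L|$ is free, then $X=X_{6,2k+2}\subset\PP(1,1,2,3,k+1)$.
\item[(ii)] If $|2L|$ is not free, then $k\in\{3,4,5\}$. For $k=3,5$ we have $X\in M_k^\sF$. For $k=4$ there is a smooth $C\in|L|$ with $L|_C\sim2Q$ and
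\[
R(C,Q)=\CC[\xi,\eta,\zeta]/(p),\qquad p\equiv\zeta^3-\eta^7\bmod\xi,
\]
where $\xi,\eta,\zeta$ have weights $1,3,7$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $x_1,x_2$ be a basis of $R_1$ such that $C=\{x_1=0\}$ is not hyperelliptic. Let $y$ be the new generator in degree two.

(i) The ring $R/(x_1,x_2,y)$ is Artinian Gorenstein, with one basis element in each of the degrees $0,3,k+1,k+4$. By duality a basis is $1,z,w,zw$. The relations are $z^2=cw$ and $w^2=0$, with $c=0$ unless $k=5$. So this ring is a complete intersection of type $(6,2k+2)$, and so is $R$.

(ii) The scheme $Z=\{x_1=x_2=0\}$ has length two, and $A=R/(x_1,x_2)$ is a subring of $\bigoplus_jH^0(Z,jL)$. By \eqref{hilb}, $A_j$ has dimension one for $2\leq j\leq k$ and for $j=k+2$. It has dimension two for $j=k+1$ and for $j\geq k+3$. The element $y$ is nonzero on $Z$, and by assumption it vanishes at a point $Q\in Z$.

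\smallskip\noindent{\bf Case 1.} \emph{$Z=P+Q$ with $P\neq Q$.}
Then $C$ is smooth. Since $|K_C+P+Q|$ is free, a generator of $A_{k+2}$ vanishes at neither point. Hence $yA_k=0$, that is, $A_k$ vanishes at $P$. As $y(P)\neq0$, it follows that $k$ is odd and that $A_3$ vanishes at $P$.

So $|3L-P|$ is a $g^2_5$ on $C$. It is free by Clifford's theorem, hence birational. Thus $k+2\leq6$, and $k=3$.

Now $A$ is the subring of $\CC[\alpha,\beta]/(\alpha\beta)$ generated by $y=\alpha^2$, $z=\beta^3$, $w=\beta^4$ and $v=\alpha^5+\beta^5$. These satisfy the $4\times4$ Pfaffians of the skew matrix with upper triangle
\[
\begin{pmatrix}-y^4&z^2&v&w\\&v&w&z\\&&y&0\\&&&0\end{pmatrix}.
\]
The Pfaffians have degrees $(d_i)=(5,6,8,9,10)$. They define a ring of codimension three with the Hilbert series of $A$, so they define $A$.

By the Buchsbaum--Eisenbud theorem \cite{BE}, $X\subset\PP(1,1,2,3,4,5)$ is defined by the Pfaffians of a skew matrix $(m_{ij})$ with $\deg m_{ij}=19-d_i-d_j$. Varying the entries gives a flat deformation. For general entries $m_{45}$ is a nonzero constant, so the Pfaffians of degrees $5,6,8$ generate the ideal, and the first of them eliminates $v$. Thus $X$ deforms to $X_{6,8}\subset\PP(1,1,2,3,4)$.

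\smallskip\noindent{\bf Case 2.} \emph{$Z$ is supported at $Q$.}
Trivialize $L$ near $Q$. The analytic local ring of $C$ is free over $\CC\{x_2\}$ with basis $1,y$, so $C$ has a local equation $y^2+a(x_2)y+b(x_2)=0$.

Suppose that $C$ is singular at $Q$. Then $x_2\mid a$ and $x_2^2\mid b$, so $y/x_2$ is regular on the normalization near $Q$. The nonconstant rational function $y/x_2^2$ on $C$ therefore has degree at most two. Since $C$ is not rational, the degree is two and $y/x_2$ has no zero over $Q$. So $b/x_2^2$ is a unit, and $x_2^2/y=-(y+a)x_2^2/b$ is regular at $Q$. This makes $C$ hyperelliptic, a contradiction.

Hence $C$ is smooth and $L|_C\sim2Q$. The Weierstrass semigroup at $Q$ contains $3$, and it is symmetric of genus $k+2$. So it is $\langle3,k+3\rangle$, and $3\nmid k$. In particular $k\geq4$, and $h^0(C,8Q)=4$ forces $k\leq5$. It also follows that $R(C,Q)$ is a hypersurface of weight $3(k+3)$ in variables $\xi,\eta,\zeta$ of weights $1,3,k+3$. For $k=4$ this is the assertion.

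For $k=5$, the ring $R(C,2Q)$ is generated by $\xi^2,\xi\eta,\eta^2,\zeta$, and it is a complete intersection of type $(4,12)$. So $X=X_{4,12}\subset\PP(1,1,2,3,4)$. Adding a multiple of $\zeta$ to the first equation deforms $X$ to $X_{12}\subset\PP(1,1,2,3)$. This is a complete intersection of type $(6,12)$ in $\PP(1,1,2,3,6)$.
\end{proof}

\section{Deformations of the cone and the moduli space}

\subsection{Lifting the Veronese relations}
Let $k=4$. Put $\AAA=\CC[\xi,\eta,\zeta]$, with weights $1,3,7$, and let $x$ be a further variable of weight $2$. Superscripts $+$ and $-$ denote the parts of even and odd weight. On even parts, degree means half the weight. The Veronese ring $V=\AAA^+$ is generated by
\[
x_2=\xi^2,\quad y=\xi\eta,\quad z=\eta^2,\quad w=\xi\zeta,\quad u=\eta\zeta,\quad v=\zeta^2,
\]
of degrees $1,2,3,4,5,7$. Their ideal of relations $I$ is generated by the six $2\times2$ minors of a symmetric $3\times3$ matrix.

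For a graded $V$-module $N$, let $T^1(V,N)$ be the cokernel of the Jacobian map $N^6\to\Hom_V(I/I^2,N)$. The obstruction to lifting a graded homomorphism from $V$ through a square zero extension with kernel $N$ lies in $T^1(V,N)_0$.

Put $\mathfrak n=(\xi,\eta,\zeta)$. Every $G\in\AAA[x]$ of weight $21$ can be written as
\begin{equation}\label{G}
G\equiv d\,x^{10}\xi+b\,x^9\eta+a\,x^7\zeta\pmod{\mathfrak n^3}.
\end{equation}

\begin{lemma}\label{T1}
Let $\BB$ be either $\AAA/(p)$ or $\AAA[x]/(G)$, with $p$ or $G$ nonzero of weight $21$. Then $T^1(V,\BB^+)$ vanishes in negative degrees. In the second case it also vanishes in degree zero, unless $a=b=0$.
\end{lemma}
\begin{proof}
Write $\xi_1,\xi_2,\xi_3$ for $\xi,\eta,\zeta$. The punctured spectrum $U$ of $V$ is smooth, and the punctured spectrum of $\AAA$ is an \'etale double cover of it. So, locally on $U$, a derivation with values in $\BB^+$ amounts to its three values $\delta_i\in\BB^-$ on the $\xi_i$. We obtain an exact sequence of sheaves on $U$,
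\[
0\to(\BB^-)^3\to(\BB^+)^6\to\Hom(I/I^2,\BB^+)\to0,
\]
whose first map is $(\delta_i)\mapsto(\xi_i\delta_j+\xi_j\delta_i)$.

Since $\BB$ has depth two along $\mathfrak n$, the last two modules equal their modules of sections over $U$. Therefore
\[
T^1(V,\BB^+)=\{(\delta_i)\in H^2_{\mathfrak n}(\BB^-)^3:\ \xi_i\delta_j+\xi_j\delta_i=0\text{ for all }i,j\}.
\]

We treat the second case; for the first, omit $x$. The module $H^2_{\mathfrak n}(\BB)$ is the kernel of $G$ on $H^3_{\mathfrak n}(\AAA[x])(-21)$. Identify the latter with $\CC[x][s_1,s_2,s_3]$, where $\xi_i$ acts as $\partial/\partial s_i$. The element $1$ has weight $21-11=10$, and $s_1,s_2,s_3$ lower the weight by $1,3,7$.

The equations become $\partial_i\delta_j+\partial_j\delta_i=0$. They imply that all second derivatives of the $\delta_i$ vanish. So their odd solutions are $\delta_i=\sum_jc_{ij}(x)s_j$, with $(c_{ij})$ skew.

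The derivations given by constant $c_{23}$, $c_{13}$, $c_{12}$ have weights $0$, $2$, $6$ respectively. Hence there is nothing in negative weight, and in weight zero only $c_{23}\in\CC$ can occur. For this element the conditions $G\delta_i=0$ read $c_{23}a=c_{23}b=0$.
\end{proof}

Call $G$ \emph{admissible} if it contains the monomials $\eta^7$ and $\zeta^3$, and $X_G=\{G=0\}\subset\PP(1,2,3,7)$ has at most rational double points. Then $L=\sO(2)$ is Cartier on $X_G$, and $X_G\in M_4'$. The system $|2L|$ is spanned by $x^2,x\xi^2,\xi^4,\xi\eta$, so it has a base point on the curve $x=\xi=0$.

\begin{proposition}\label{ext}
If $X\in M_4$ and $|2L|$ is not free, then $X\cong X_G$ for an admissible $G$.
\end{proposition}
\begin{proof}
The surface is not conical, by Proposition \ref{conical}. Let $x\in R_1$ define the curve $C$ of Proposition \ref{rings}(ii). We have a surjection $V\to R/(x)=(\AAA/(p))^+$.

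The obstruction to lifting from $R/(x^n)$ to $R/(x^{n+1})$ lies in $T^1(V,R/(x))_{-n}$, which is zero by Lemma \ref{T1}. Once $n$ exceeds the degrees of the relations of $V$, we have a lift $V\to R$. It extends to a surjection $\AAA[x]^+=V[x]\to R$.

So $X$ is a prime divisor $\{G=0\}$ in $\PP(1,2,3,7)$. Since $L^2=2$, the weight of $G$ is $21$. Modulo $x$ it is a nonzero multiple of $p$, so it is admissible.
\end{proof}

\subsection{The intersection of the two components}

\begin{proposition}\label{meet}
Let $G$ be admissible. Then $X_G\in M_4^\sF$ if and only if $a=b=0$ in \eqref{G}.
\end{proposition}
\begin{proof}
Suppose that $(a,b)\neq(0,0)$, and consider a deformation of $X_G$ over $\CC[[t]]$. The root $L$ of the canonical class extends. Since $H^1(jL)=0$ for all $j$, its graded ring $\mathcal R$ is a flat deformation of $R$.

By Lemma \ref{T1}, the map $V\to R$ lifts to all orders, and hence to $\mathcal R$. After lifting $x$ we obtain a surjection $\AAA[x]^+\otimes\CC[[t]]\to\mathcal R$. So the generic fibre is again a surface in $\PP(1,2,3,7)$. It meets the curve $x=\xi=0$, and its system $|2L|$ has a base point. As $|2L|$ is free on the general member of $M_4^\sF$, we conclude that $X_G\notin M_4^\sF$.

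Now let $a=b=0$. After scaling, we can write
\[
G=\zeta v-\eta B+\xi D,\qquad B=vB_1+uB_2+zB_3 .
\]
Here $D$ has degree $10$, and $B_1,B_2,B_3\in\CC[x,z,u,v]$ have degrees $2,4,6$. We use the $MV$ format of \cite[\S5]{CLP}. For $t\in\CC$ let
\[
\sM=\begin{pmatrix}0&v&u&z&D\\-v&0&w&y&B\\-u&-w&0&t&v\\-z&-y&-t&0&u\\-D&-B&-v&-u&0\end{pmatrix},
\qquad
\sV=\begin{pmatrix}x_2\\-y+tB_1\\w+tB_2\\tB_3\\0\end{pmatrix}.
\]
Let $p_i$ be the Pfaffian obtained by deleting row and column $i$, and let $q_i$ be the entries of $\sM\sV$. These homogeneous polynomials define a scheme $X_t\subset\PP(1,1,2,3,4,5,7)$. For $t=0$ they are, up to sign, the six generators of $I$ together with $\xi G,\eta G,\zeta G$. So they generate the ideal of $X_G$.

We have $p_5=tv-uy+zw$, and direct expansion gives
\begin{equation}\label{ids}
p_1=q_1=uw-vy+tB,\qquad tq_1=zq_3-uq_4+(tB_1-y)p_5 .
\end{equation}
Let $t\neq0$. The block of $\sM$ in rows and columns $3,4$ is invertible, and its Schur complement vanishes modulo $p_1,p_2,p_5$. Modulo these three polynomials, therefore, all Pfaffians vanish and every row is a combination of rows $3$ and $4$. By \eqref{ids}, the whole ideal is then generated by $q_4,q_3,p_5,p_2$, of degrees $4,6,7,10$.

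The equation $q_4$ eliminates $w$, and $p_5$ eliminates $v$. For small $t$ we have $\dim X_t\leq2$ by semicontinuity. So $X_t$ is a complete intersection $X_{6,10}\subset\PP(1,1,2,3,5)$ for small $t\neq0$. Its ring has Hilbert series \eqref{hilb}, as does that of $X_0$. Hence the family is flat near $t=0$, and $X_G\in M_4^\sF$.
\end{proof}

\subsection{The moduli space}

\begin{proof}[Proof of Theorem \ref{gap}]
By Propositions \ref{conical} and \ref{ACM}, no other value is possible. By Proposition \ref{families}, all the listed values occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k=2$. Propositions \ref{conical} and \ref{ACM} give $q=0$, so the components and their intersection are given by \cite[Theorem 1.1]{CLP}. In particular $M_2$ is connected, so all its surfaces are simply connected. The extrasymmetric equations of the second component in \cite{CLP} are the Veronese relations for $\xi,\eta,\zeta$ of weights $1,3,5$, together with $\xi G,\eta G,\zeta G$ for $G$ of weight $15$. So they define $X_{15}\subset\PP(1,2,3,5)$.

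Let $k\geq3$. By Propositions \ref{conical}, \ref{rings} and \ref{ext}, we have $M_k=M_k^\sF$ for $k\neq4,6,10$, and $M_k=M_k^\sF\cup M_k'$ for $k=4,6,10$. Proposition \ref{families} gives the dimensions and shows that all the surfaces are simply connected. In particular $L$ is unique.

Let $k=6$ or $10$. The conical surfaces in $M_k$ have $h^0(L)=3$, and the others have $h^0(L)=2$. Since $H^1(L)=0$ in both cases, $h^0(L)$ is locally constant in families. So $M_k^\sF$ and $M_k'$ are disjoint.

Let $k=4$. The locus where $|2L|$ has a base point is closed. By Proposition \ref{ext} it consists of the surfaces $X_G$ with $G$ admissible, so it equals $M_4'$. It does not contain $M_4^\sF$, and it has larger dimension. Thus both sets are irreducible components.

By Proposition \ref{meet}, their intersection is the image of the set of admissible $G$ with $a=b=0$. The general $G$ with $a=b=0$ is admissible, by Bertini's theorem and because it contains $x^{10}\xi$. The linear condition $a=b=0$ has codimension two and is preserved by coordinate changes. So the intersection is irreducible of dimension $66-2=64$.
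\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.

\bibitem[AS]{AS} M. Atiyah, I. Singer, \emph{The index of elliptic operators III}, Ann. of Math. 87 (1968), 546--604.

\bibitem[Be]{Be} A. Beauville, \emph{L'application canonique pour les surfaces de type g\'en\'eral}, Invent. Math. 55 (1979), 121--140.

\bibitem[BE]{BE} D. Buchsbaum, D. Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. 99 (1977), 447--485.

\bibitem[Ca1]{Ca1} F. Catanese, \emph{Connected components of moduli spaces}, J. Differential Geom. 24 (1986), 395--399.

\bibitem[Ca2]{Ca2} F. Catanese, \emph{Everywhere non reduced moduli spaces}, Invent. Math. 98 (1989), 293--310.

\bibitem[CLP]{CLP} F. Catanese, W. Liu, R. Pignatelli, \emph{The moduli space of even surfaces of general type with $K^2=8$, $p_g=4$ and $q=0$}, J. Math. Pures Appl. 101 (2014), 925--948; arXiv:1209.0034.

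\bibitem[D]{D} I. Dolgachev, \emph{Weighted projective varieties}, Lecture Notes in Math. 956, Springer, 1982, 34--71.

\bibitem[EKS]{EKS} D. Eisenbud, J. Koh, M. Stillman, \emph{Determinantal equations for curves of high degree}, with an appendix written with J. Harris, Amer. J. Math. 110 (1988), 513--539.

\bibitem[Ho]{Ho} E. Horikawa, \emph{Algebraic surfaces of general type with small $c_1^2$, I}, Ann. of Math. 104 (1976), 357--387.

\bibitem[K1]{K1} K. Konno, \emph{Even canonical surfaces with small $K^2$, I}, Nagoya Math. J. 129 (1993), 115--146.

\bibitem[K2]{K2} K. Konno, \emph{Even canonical surfaces with small $K^2$, II}, Rend. Sem. Mat. Univ. Padova 93 (1995), 199--241.

\bibitem[O]{O} P. Oliverio, \emph{On even surfaces of general type with $K^2=8$, $p_g=4$, $q=0$}, Rend. Sem. Mat. Univ. Padova 113 (2005), 1--14.

\bibitem[R1]{R1} M. Reid, \emph{Infinitesimal view of extending a hyperplane section -- deformation theory and computer algebra}, Lecture Notes in Math. 1417, Springer, 1990, 214--286.

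\bibitem[R2]{R2} M. Reid, \emph{Surfaces of small degree}, Math. Ann. 275 (1986), 71--80.

\bibitem[S]{S} M. Schlessinger, \emph{Rigidity of quotient singularities}, Invent. Math. 14 (1971), 17--26.

\bibitem[X1]{X1} G. Xiao, \emph{Algebraic surfaces with high canonical degree}, Math. Ann. 274 (1986), 473--483.

\bibitem[X2]{X2} G. Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. 276 (1987), 449--466.

\end{thebibliography}
\end{document}
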